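\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bQ}{\mathbb Q}\newcommand{\bC}{\mathbb C}\newcommand{\bK}{\mathbb K}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}\newcommand{\cN}{\mathcal N}\newcommand{\cQ}{\mathcal Q}
\newcommand{\fj}{\mathfrak j}\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Alb}{Alb}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

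\title[Birational Torelli for moduli of one-dimensional sheaves]{Kodaira dimension and a birational Torelli theorem for moduli spaces of one-dimensional sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to birational equivalence the principal components of the moduli spaces of one-dimensional sheaves on surfaces of general type, for sufficiently positive curve classes. The Iitaka fibration is the support morphism, and the birational type determines the surface and the curve class. No assumption is made on the geometric genus or the fundamental group. For regular surfaces we find all birational maps. The last result also holds for every very ample class on a regular surface with $p_g>0$, except on K3 surfaces.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\beta$ be a very ample divisor on a smooth complex projective surface $S$, and let $\chi\in\bZ$. The semistable one-dimensional sheaves with determinant $\cO_S(\beta)$ and Euler characteristic $\chi$ have a projective moduli space $M_{\beta,\chi}$, with a support morphism $h:M_{\beta,\chi}\to|\beta|$. Si and Zhang \cite{SZ24,SZ25} asked which asymptotic properties of moduli spaces of positive rank survive in rank zero. They studied Betti and Picard numbers (see also \cite{PSSZ24}), and found that $M_{\beta,\chi}$ can be reducible for arbitrarily positive $\beta$. One component is always distinguished: the closure $M^+_{\beta,\chi}$ of the locus of line bundles on smooth curves. Its birational type does not depend on the polarization used to define stability.

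In positive rank, a central asymptotic theorem is that of J.~Li \cite{Li94}, \cite[Chapter 11]{HL10}: on a minimal surface of general type, the moduli spaces are of general type for large $c_2$. Its hypotheses include the existence of a reduced canonical curve. This leads to the following question.

\begin{question}
What is the Kodaira dimension of $M^+_{\beta,\chi}$, and when are two such spaces birational?
\end{question}

We answer it for all surfaces of general type, minimal or not.

\begin{thm}\label{thmA}
Let $S$ be a surface of general type with an ample divisor $H$. There is $n_0=n_0(S,H)$ such that for $\beta=nH$, $n\ge n_0$, and every $\chi$,
$$\kappa(M^+_{\beta,\chi})=\dim|\beta|,$$
and $h$ is the Iitaka fibration of $M^+_{\beta,\chi}$.
\end{thm}

This includes simply connected surfaces with $p_g=0$, such as Barlow's. There, neither holomorphic forms nor unramified covers of $S$ are available to show even that $M^+_{\beta,\chi}$ is irrational.

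Our main result is the birational classification. In it, $n_0$ may have to be enlarged.

\begin{thm}\label{thmB}
Let $S,S'$ be surfaces of general type with very ample divisors $H,H'$. Let $\beta=nH$ and $\beta'=n'H'$, where $n\ge n_0(S,H)$ and $n'\ge n_0(S',H')$. Then $M^+_{\beta,\chi}$ and $M^+_{\beta',\chi'}$ are birational if and only if there is an isomorphism $u:S\to S'$ with $u^*\beta'\sim\beta$, and
$$\chi'\equiv\pm\chi\pmod{\beta\cdot\Pic(S)}.$$
\end{thm}

For regular surfaces we also describe the maps. Call a birational map \emph{standard} if it has the form $F\mapsto u_*(F\otimes L)$ or $F\mapsto u_*(\mathcal Ext^1(F,\omega_S)\otimes L)$, for an isomorphism $u:S\to S'$ and some $L\in\Pic(S)$.

\begin{thm}\label{thmC}
Let $S,S'$ be regular surfaces. Assume one of the following.
\begin{enumerate}
\item Both $(S,\beta)$ and $(S',\beta')$ are as in Theorem \ref{thmA}.
\item Both surfaces have $p_g>0$, $S$ is not a K3 surface, and $\beta,\beta'$ are arbitrary very ample divisors.
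\end{enumerate}
Then every birational map $M^+_{\beta,\chi}\dashrightarrow M^+_{\beta',\chi'}$ is standard. In particular, $\beta^\perp\subset\Pic(S)$ is a subgroup of finite index in $\mathrm{Bir}(M^+_{\beta,\chi})$.
\end{thm}

The closest earlier results concern the universal Jacobian over $M_g$. Its Iitaka fibration was determined in \cite{BFV12,FV13,CKV17}, and the idea of combining this fibration with a Franchetta theorem to classify birational maps is taken from \cite{BFV12,CKV17}. There, pluricanonical forms extend across the singularities. For linear systems, Woolf classified the spaces $M_{\beta,\chi}$ on $\mathbb P^2$ up to isomorphism \cite{Woo13} and studied their rational sections \cite{Woo14}. Sacc\`a \cite{Sac19} treated Enriques surfaces.

The difficulty in Theorem \ref{thmA} comes from the non-reduced curves, which are also the source of the reducibility in \cite{SZ25}. Formally, the canonical class is $h^*\cO(K_S\cdot\beta)$, but we have no control of the singularities over these curves. We therefore do not try to extend pluricanonical forms. Instead we intersect the canonical divisor of a resolution with a testing curve of degree $b$ over $|\beta|$, and bound the result in terms of the adjoint ideal of the corresponding family of curves. The main term has order $bn$, by the Hodge index theorem. The error is the length of a torsion sheaf to which no vanishing theorem applies directly. The key step is to show that this length is $O(b)$, uniformly in $n$.

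Section \ref{sec:pre} contains background on Jacobians and multiplier ideals. Testing curves are studied in Section \ref{sec:test}. In Section \ref{sec:tors} we bound the torsion and prove Theorem \ref{thmA}. Theorems \ref{thmB} and \ref{thmC} are proved in Section \ref{sec:tor}.

\subsection*{Conventions}
The ground field is $\bC$. Surfaces called $S$ or $S'$ are smooth, connected and projective. Line bundles are often written additively, and pullbacks along projections are omitted.

\section{Preliminaries}\label{sec:pre}

\subsection{Jacobians in a linear system}
Put $P=|\beta|$, $N=\dim P$ and $\bK=\bC(P)$. Let $\cC\to P$ be the universal curve, $g$ its genus, and $U\subset P$ the locus of smooth curves. Over $U$, the space $M^+_{\beta,\chi}$ is $\Pic^e(\cC_U/U)$, where $e=\chi+g-1$. Write $(J,\theta)$ for the Jacobian of the generic curve $C_\bK$.

For $C\in U$, the restriction $\iota:\Pic^0(S)\to J(C)$ is injective. Its dual $a:J(C)\to\Alb(S)$ has connected kernel $A$, complementary to the image of $\iota$. The map $a\iota$ and the class $\iota^*\theta$ depend linearly on $\beta$. If $A\ne0$, the vanishing cycles are conjugate and span $H_1(A,\bQ)$, and the monodromy is Zariski dense in the symplectic group \cite[\S4.4]{Del80}. Hence, for $C$ generic or very general,
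\begin{equation}\label{End}
\End(A)=\bZ,\qquad \Hom(A,\Pic^0(S))=0;
\end{equation}
see also \cite{CvdG92}. In all three theorems $A\neq0$. The next lemma is of Franchetta type (compare \cite{Woo14}).

\begin{lem}\label{franch}
If $A\ne0$, restriction is an isomorphism $\Pic(S)\to\Pic_{C_\bK/\bK}(\bK)$.
\end{lem}
\begin{proof}
A general singular member of $P$ has one node, whose vanishing cycle is nonzero in homology. So the generic fiber of $\cC$ over every prime divisor of $P$ is geometrically integral. Since $\cC$ is a projective bundle over $S$, this gives $\Pic(C_\bK)=\Pic(\cC)/\Pic(P)=\Pic(S)$. It also shows that a class in the kernel of $\Br(\bK)\to\Br(\bC(\cC))$ has no residues, and so lies in $\Br(P)=0$. Thus every $\bK$-point of the Picard scheme is represented by a line bundle.
\end{proof}

\begin{lem}\label{recover}
Suppose $S$ is not ruled. Then a birational map $\cC\dashrightarrow\cC'$ covering a birational map $|\beta|\dashrightarrow|\beta'|$ is induced by an isomorphism $u:S\to S'$ with $u^*\beta'\sim\beta$.
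\end{lem}
\begin{proof}
The fibers of $\cC'\to S'$ are projective spaces, so the general one is contracted in $S$. The resulting map $S'\dashrightarrow S$ is birational, since $\bC(S)$ is algebraically closed in $\bC(\cC)$. It sends a general member of $|\beta'|$ to a general member of $|\beta|$. Hence $\beta$ and $\beta'$ have the same pullback to a common resolution. Both are ample, so the two projections contract the same curves.
\end{proof}

\subsection{Multiplier ideals and adjoint ideals}
We use the restriction theorem, local vanishing and relative Nadel vanishing for multiplier ideals \cite[Chapter 9]{Laz04}. We also use the following form of semipositivity.

\begin{thm}[{\cite{Fuj78}, \cite[Chapter 2]{Vie95}, \cite{Kol86}}]\label{semipos}
Let $p:Y\to B$ be a morphism with connected fibers from a smooth projective surface onto a smooth curve. Then $p_*K_{Y/B}$ is nef and $R^1p_*K_{Y/B}\cong\cO_B$. If $\Theta$ is an effective $\bQ$-divisor and $G$ is a line bundle with $G-\Theta$ ample, then $p_*(\cJ(\Theta)\otimes(K_{Y/B}+G))$ is nef.
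\end{thm}

Let $X$ be an integral divisor in a smooth variety $Y$, with a resolution $\nu:\widetilde X\to X$. Its adjoint ideal $\cA$ is defined by the residue sequence
\begin{equation}\label{adj}
0\to K_Y\to\cA\otimes K_Y(X)\to\nu_*K_{\widetilde X}\to0.
\end{equation}
If $F$ is a local equation of $X$, then $\varphi\in\cA$ exactly when $\Res(\varphi\,dz/F)$ is locally square integrable on the smooth locus of $X$. In particular, the partial derivatives of $F$ lie in $\cA$.

\begin{lem}\label{tube}
Let $\fj$ be a nonzero ideal, locally contained in the ideal generated by $F$ and its partial derivatives. For $0<\eta<1$,
$$\cJ\bigl((1-\eta)X\cdot\fj^{2\eta}\bigr)\subset\cA.$$
\end{lem}
\begin{proof}
Work in a small coordinate ball. For $\varphi$ in the left side, the function
$$I=|\varphi|^2\,|F|^{-2(1-\eta)}\,(|F|+|dF|)^{-4\eta}$$
is integrable. Let $X_i$ be the part of the smooth locus of $X$ where $|\partial_iF|$ is the largest partial derivative. For $x\in X_i$, consider the disc in the $z_i$-direction with center $x$ and radius $2\epsilon|\partial_iF(x)|$.

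The second derivatives of $F$ are bounded. So, for a fixed small $\epsilon$, the function $F$ is injective on this disc, and there
$$|F|+|dF|\le c|\partial_iF(x)|,\qquad |F|\le c|\partial_iF(x)|^2.$$
Injectivity makes the concentric discs of half the radius pairwise disjoint. By the submean inequality, the integral of $I$ over the smaller disc is at least $c'|\varphi(x)|^2|\partial_iF(x)|^{-2}$. Integrate over the remaining coordinates $z'$. Since $\Res(dz/F)=\pm dz'/\partial_iF$, we obtain square integrability on $X_i$.
\end{proof}

\section{Testing curves}\label{sec:test}

In this section and the next, $S$ is of general type and $\beta=nH$ with $n$ large. The positive constants $c_i$ depend only on $(S,H)$.

\subsection{Two vector bundles}
A \emph{testing curve} is a nonconstant map $\gamma:B\to P$ from a smooth connected projective curve whose image meets $U$. Put $\cB=\gamma^*\cO(1)$ and $b=\deg\cB$. Let $Y=S\times B$, with projection $p:Y\to B$. The pullback of $\cC$ is an integral divisor $X\subset Y$, defined by a section $F$ of $\beta\boxtimes\cB$. Let $\cA$ be its adjoint ideal. Let $\widetilde X$ be a resolution, with projections $f:\widetilde X\to S$ and $\pi:\widetilde X\to B$. Define
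$$\cH=\pi_*K_{\widetilde X/B},\qquad
\cN=\bigl(p_*(\cA\otimes\beta)\otimes\cB\bigr)/\cO_B\cdot F,\qquad
d(\gamma)=\deg\cH-\deg\cN.$$
Over $U$, these bundles are the pullbacks of the Hodge bundle $\cH_U$ and of $T_U$.

The sheaf $\cO_Y/\cA$ has dimension at most one and is supported on finitely many fibers of $p$. Let $\delta$ be the image in $S$ of its fundamental one-cycle, and put
$$\tau=\operatorname{length}R^1p_*(\cA\otimes\beta).$$

\begin{lem}\label{formula}
We have $d(\gamma)\ge K_S\cdot(b\beta-\delta)-\tau$.
\end{lem}
\begin{proof}
For a line bundle $L$ on $S$, let $c(L)$ be the colength of $p_*(\cA\otimes L)$ in $H^0(L)\otimes\cO_B$. Twist \eqref{adj} by $-K_B$ and push it forward. The connecting maps
$$\cH\to H^1(K_S)\otimes\cO_B,\qquad R^1\pi_*K_{\widetilde X/B}\to H^2(K_S)\otimes\cO_B$$
are surjective over $U$. Their sources are nef and their targets are trivial, so they are surjective everywhere. The second is then an isomorphism. Therefore $\cA\otimes(K_S+\beta)$ has no higher direct images, and
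$$\deg\cH=b\,h^0(K_S+\beta)-c(K_S+\beta),\qquad c(K_S+\beta)=\chi\bigl((\cO_Y/\cA)\otimes(K_S+\beta)\bigr).$$
On the other hand, $\deg\cN=b\,h^0(\beta)-c(\beta)$, where
$$c(\beta)=h^0\bigl((\cO_Y/\cA)\otimes\beta\bigr)-\tau\ge\chi\bigl((\cO_Y/\cA)\otimes\beta\bigr)-\tau.$$
The two Euler characteristics differ by $K_S\cdot\delta$. Finally, $h^0(K_S+\beta)-h^0(\beta)=K_S\cdot\beta$ by Riemann--Roch.
\end{proof}

\subsection{Comparison with the canonical divisor}
Let $\widetilde P\to P$ be a birational morphism from a smooth projective variety. Let $\widetilde M\to\widetilde P$ be a smooth projective model of $M^+_{\beta,\chi}$. Fix a nonzero rational section $s$ of $K_U\otimes\det\cH_U$. It defines a rational top form $\Omega$ on $\widetilde M$.

\begin{pro}\label{local}
Let $E_0\subset\widetilde P$ be a prime divisor. Let $E\subset\widetilde M$ be a prime divisor dominating $E_0$, with multiplicity $m$ in its pullback. Let $B_0$ be a curve transversal to $E_0$ at a general point $x$. Suppose $\gamma$ factors through $B_0$, with ramification index $m$ at a point $0\in B$ over $x$. Then, viewing $\gamma^*s$ as a rational section of $\det\cH\otimes(\det\cN)^{-1}$,
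$$\ord_0\gamma^*s\le\ord_E\Omega.$$
\end{pro}
\begin{proof}
Choose coordinates $(t_0,z)$ at $x$ with $E_0=\{t_0=0\}$ and $B_0=\{z=0\}$. At a general point of $E$ over $x$, there are coordinates $(t,z,w)$ with $t_0=t^m$. Identify the germ $(B,0)$ with $\{z=w=0\}$. Then $\ord_E\Omega$ is the order of $s$ evaluated on the frame $(\partial_t,\partial_z;\partial_w)$ along this germ. It suffices to show that $\partial_t,\partial_{z_i}$ give regular sections of $\cN$, and that the $\partial_{w_j}$ give regular sections of $\cH^\vee$.

Let $\mathcal X=\{F(y_1,y_2,t,z)=0\}$ be the family of curves over the $m$-th root cover, where $y_1,y_2$ are local coordinates on $S$. Resolve $\mathcal X$ so that $\{t=0\}$ has simple normal crossings. Since $x$ is general, all strata are smooth over $E_0$ at $x$. The resolution is therefore smooth over the $z$-space, and its fiber over $z=0$ resolves $X$. The form
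$$\partial_{z_i}F\cdot\Res(dy\wedge dt\wedge dz/F)=\pm\,dy\wedge dt\wedge\textstyle\bigwedge_{k\ne i}dz_k$$
is regular on the resolution. Dividing by $dz$ and restricting to $z=0$ gives $\partial_{z_i}F\in\cA$. Also $\partial_tF\in\cA$. This proves the first assertion.

Let $\omega$ be a local section of $\cH$, so that $\omega\wedge dt$ is holomorphic on $\widetilde X$. It induces a two-form on the relative Jacobian over the punctured disc. Pull this form back by the surjective map $(x_i,x_i')\mapsto\sum_{i=1}^g(x_i-x_i')$. The result is a signed sum of pullbacks of $\omega\wedge dt$, so it is holomorphic on a resolution of the $2g$-fold fiber product of $\widetilde X$. Hence the two-form is holomorphic on every smooth model of the Jacobian that is proper over the disc. Subtracting the section $w=0$ maps $\{z=0\}\subset\widetilde M$ meromorphically to such a model. The pullback $\sum_j\omega(\partial_{w_j})\,dw_j\wedge dt$ is thus holomorphic. This proves the second assertion.
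\end{proof}

\subsection{Intersection numbers}

\begin{pro}\label{main}
We have $K_S\cdot(b\beta-\delta)\ge b(c_1n-c_2)$.
\end{pro}
\begin{proof}
Let $D$ be a general very ample curve on $S$. By \eqref{adj}, $\cA$ restricts on $D\times B$ to the adjoint ideal of $X\cap(D\times B)$, which therefore has colength $D\cdot\delta$. The normalization of this curve is $f^*D$. Comparing the two adjunction formulas gives
\begin{equation}\label{adjunction}
f^*D\cdot K_{\widetilde X/B}=b\,D\cdot K_S+2D\cdot(b\beta-\delta).
\end{equation}
By linearity this holds for every divisor $D$. Write $K_S=K_0+Z$, where $K_0$ is the pullback of the canonical class of the minimal model and $Z\ge0$ is exceptional.

Let $\omega_0$ be the pullback to $\widetilde X$ of the relative canonical class of its relatively minimal model over $B$. It is nef by Arakelov's theorem, and $K_{\widetilde X/B}-\omega_0$ is effective. The class
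$$\frac{\omega_0}{2g-2}-\frac{f^*K_0}{K_0\cdot\beta}$$
has degree zero on fibers, so its square is nonpositive. Since $\omega_0^2\ge0$, $\deg f=b$, and $2g-2\ge\beta^2$, we get
$$f^*K_0\cdot K_{\widetilde X/B}\ge f^*K_0\cdot\omega_0\ge\frac{(g-1)\,bK_0^2}{K_0\cdot\beta}\ge bn\,\frac{H^2K_0^2}{2K_0\cdot H}.$$
As $K_0^2>0$, \eqref{adjunction} gives $K_0\cdot(b\beta-\delta)\ge b(c_1n-c_2)$.

It remains to show that $Z\cdot(b\beta-\delta)\ge0$. For $n$ large, $h^0(\cO_C(Z))=1$ for $C\in U$. Moreover, $f^*Z$ contains no whole fiber. Thus $\pi_*\cO(f^*Z)=\cO_B$, and by duality $R^1\pi_*(K_{\widetilde X/B}-f^*Z)$ has nonnegative degree. The sheaf $\pi_*(K_{\widetilde X/B}-f^*Z)$ lies in the nef bundle $\cH$, so its degree is at most $\deg\cH$. By Riemann--Roch,
$$\deg\det R\pi_*(K_{\widetilde X/B}-f^*Z)=\deg\cH-\tfrac12f^*Z\cdot(K_{\widetilde X/B}-f^*Z).$$
It follows that $f^*Z\cdot K_{\widetilde X/B}\ge bZ^2=bZ\cdot K_S$. Now apply \eqref{adjunction}.
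\end{proof}

\section{A uniform bound for the torsion}\label{sec:tors}

The main result of this section is the following.

\begin{thm}\label{torsion}
For $n$ large, every testing curve satisfies $\tau\le c_3b$.
\end{thm}

Vanishing holds for $\cA\otimes(K_S+\beta)$, whereas $\tau$ concerns $\cA\otimes\beta$. To make up the difference, we replace a fraction $O(1/n)$ of $X$ by a very singular divisor of half its degree along $S$.

Fix an integer $\ell>0$ with $\ell H-K_S$ ample, and put $\eta=2\ell/n<1$.

\subsection{An auxiliary divisor}
Let $\fj\subset\cO_Y$ be generated by $F$ and its derivatives along $S$. It is trivial over $U$. The bundle of differential operators of order at most one on $\cO_S(nH)$ is an extension of $T_S$ by $\cO_S$ with class proportional to $n\,c_1(H)$. Its isomorphism class is thus independent of $n\ne0$. Consequently, for $n$ large, $\fj\otimes(2\beta\boxtimes\cB)$ is globally generated for every testing curve.

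\begin{lem}\label{aux}
Let $k$ be a sufficiently large multiple of $4$, depending on $\gamma$, and put $m=kn/4$. There are a line bundle $G$ on $B$ with $\deg G\le c_4kb$ and a nonzero section
$$\sigma\in H^0\bigl(Y,\fj^k\otimes(mH\boxtimes G)\bigr)$$
such that each component of $\operatorname{div}\sigma$ dominating $B$ has multiplicity less than $m/\ell$.
\end{lem}
\begin{proof}
Let $q(i)$ be the colength of $V_i=p_*(\fj^k\otimes iH)$ in $H^0(iH)\otimes\cO_B$. Multiplication by a general section of a base-point-free bundle on $S$ is injective on $\cO_Y/\fj^k$. Hence $q(m)\le q(4kn)$.

Choose three sections of $\fj\otimes(2\beta\boxtimes\cB)$ with no common zero on the generic fiber of $p$. The section ring of $2\beta$ on that fiber is finite over the subring they generate. For large $k$, their monomials of degree $k$, multiplied by $H^0(2k\beta)$, therefore span $H^0(4k\beta)\otimes\bC(B)$. So $V_{4kn}\otimes\cB^k$ is generically globally generated and has nonnegative degree. With $r=h^0(mH)$, this yields
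$$-\deg V_m=q(m)\le kb\,h^0(4k\beta)\le300\,kb\,r$$
for large $k$, since $h^0(4k\beta)/r$ tends to $256$.

Fix $0<\epsilon\le1/\ell$ such that $mH$ separates $\lceil\epsilon m\rceil$-jets at every point for all large $m$. Fix an integer $R\ge3H^2/\epsilon^2$. The Harder--Narasimhan slopes of $V_m$ are nonpositive. So the factors of slope less than $-300Rkb$ have total rank at most $r/R$.

Take $\deg G=300Rkb+2g(B)$, which is at most $301Rkb$ for large $k$. A bundle on $B$ whose slopes are all at least $2g(B)$ is globally generated. Hence, at a general point of $B$, the sections of $V_m\otimes G$ span a subspace $W\subset H^0(mH)$ of codimension at most $r/R\le\epsilon^2m^2/3$.

Vanishing to order $\epsilon m$ at a point imposes at least $\epsilon^2m^2/2$ conditions. So every fixed component of $W$ has multiplicity less than $\epsilon m$. By Bertini's theorem, a general section $\sigma$ has the required property.
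\end{proof}

Put $\Gamma=\frac2k\operatorname{div}\sigma$. If $\Phi$ is a fiber of $p$, then
\begin{equation}\label{Gamma}
\Gamma\equiv\tfrac12\beta+b'\Phi,\qquad 0\le b'\le2c_4b.
\end{equation}
The components of $\eta\Gamma$ dominating $B$ have coefficients less than $1$.

\subsection{Proof of Theorem \ref{torsion}}
Let $\fb\subset\fj^k$ be the ideal generated by the local sections of $V_m$, and set
$$\cJ=\cJ\bigl((1-\eta)X\cdot\fb^{2\eta/k}\bigr).$$
This ideal is trivial over $U$. It contains $\cJ((1-\eta)X+\eta\Gamma)$, and it is contained in $\cA$ by Lemma \ref{tube}. Thus $\cQ=\cA/\cJ$ is supported on finitely many fibers.

Fix a very ample class $D$ on $S$ with $D-K_S$ ample. The class
$$\beta-K_S-(1-\eta)\beta-\tfrac{2\eta}{k}mH=\ell H-K_S$$
is ample. By relative Nadel vanishing, $\cJ\otimes\beta$ and $\cJ\otimes(\beta+D)$ have no higher direct images. The same holds for $\cA\otimes(\beta+D)$, by \eqref{adj} and Kawamata--Viehweg vanishing. Hence
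$$\tau=h^1(\cQ\otimes\beta),\qquad h^1(\cQ\otimes(\beta+D))=0.$$
Choose $D$ general in its class and put $\Sigma=D\times B$. The restriction sequence gives
$$\tau\le h^0\bigl(\cQ|_\Sigma\otimes(\beta+D)\bigr).$$
Here $\cQ|_\Sigma=\cA_\Sigma/\cJ_\Sigma$ is the quotient of the restricted ideals, and $\cA_\Sigma$ is the adjoint ideal of $X_D=X\cap\Sigma$. The vanishing for $\cJ$ also gives $R^1p_*(\cJ_\Sigma\otimes(\beta+D))=0$. So the last $h^0$ is the colength of $p_*(\cJ_\Sigma\otimes(\beta+D))$ in $p_*(\cA_\Sigma\otimes(\beta+D))$. Therefore
\begin{equation}\label{smaller}
\tau\le h^0\bigl((\cA_\Sigma/\cA')\otimes(\beta+D)\bigr)
\end{equation}
for any ideal $\cA'\subset\cJ_\Sigma$ that is trivial on the general fiber.

Write $\Gamma=\alpha X+\Gamma'$, where $\Gamma'$ does not contain $X$. Then $\alpha\le1/2$ by \eqref{Gamma}. Put $\Theta=\eta\Gamma'|_\Sigma$. As $D$ is general, $\Theta$ has no component in common with $X_D$, and its horizontal coefficients are less than $1$. Take a log resolution $\mu:\Sigma'\to\Sigma$ of $X_D+\Theta$, let $\widetilde D$ be the strict transform of $X_D$, and define
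$$\cA'=\mu_*\cO\bigl(K_{\Sigma'/\Sigma}-\mu^*X_D+\widetilde D-\lfloor\mu^*\Theta\rfloor\bigr).$$
This ideal is trivial on the general fiber. Since $1-\eta+\eta\alpha<1$, the restriction theorem gives
$$\cA'\subset\cJ\bigl((1-\eta+\eta\alpha)X_D+\Theta\bigr)\subset\cJ_\Sigma.$$
Compare the residue sequences along $\widetilde D$ for $\cA'$ and $\cA_\Sigma$. By local vanishing we obtain
$$0\to(\cO_\Sigma/\cJ(\Theta))(-X_D)\to\cA_\Sigma/\cA'\to T\to0,$$
where $T$ has length $\lfloor\mu^*\Theta\rfloor\cdot\widetilde D\le\Theta\cdot X_D$. The bundle $\beta-X$ is pulled back from $B$, so \eqref{smaller} gives
\begin{equation}\label{two}
\tau\le\Theta\cdot X_D+h^0\bigl((\cO_\Sigma/\cJ(\Theta))\otimes D\bigr).
\end{equation}
By \eqref{Gamma}, the first term is at most
$$\eta(\beta\cdot D)(b/2+b')=2\ell(H\cdot D)(b/2+b')\le c_5b.$$

For the second term, choose a line bundle $G_D$ on $D$ of fixed degree greater than $\ell H\cdot D$, such that $K_D+G_D-D|_D$ is base-point-free. Multiplication by a general section bounds the second term by $h^0((\cO_\Sigma/\cJ(\Theta))\otimes(K_D+G_D))$. By relative Nadel vanishing, this is the colength of
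$$V=p_*\bigl(\cJ(\Theta)\otimes(K_D+G_D)\bigr)\subset H^0(K_D+G_D)\otimes\cO_B.$$
Let $G_B$ be a line bundle on $B$ of degree $\lceil\eta b'\rceil+1$. Then $G_D\boxtimes G_B-\Theta$ is ample, so $V\otimes G_B$ is nef by Theorem \ref{semipos}. The colength is therefore at most $h^0(K_D+G_D)\deg G_B\le c_6b$. Substituting in \eqref{two} completes the proof.\qed

\subsection{Proof of Theorem \ref{thmA}}
By Lemma \ref{formula}, Proposition \ref{main} and Theorem \ref{torsion}, there is $n_0$ such that for $n\ge n_0$,
\begin{equation}\label{positive}
d(\gamma)\ge b(c_1n-c_2-c_3)>0\quad\text{for every testing curve }\gamma.
\end{equation}
With the notation of Proposition \ref{local}, define a $\bQ$-divisor on $\widetilde P$ by
$$\Lambda=\sum_{E_0}\Bigl(\min_E\frac{\ord_E\Omega}{m}\Bigr)E_0,$$
where $E$ runs over the divisors dominating $E_0$ and $m=m(E)$. By the canonical bundle formula \cite[\S2 and Theorem 4.5]{FM00}, we may choose the models so that
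$$H^0(\widetilde M,kK_{\widetilde M})=H^0(\widetilde P,k\Lambda),\qquad \Lambda\sim_\bQ K_{\widetilde P}+\Delta+L^{ss},$$
for all sufficiently divisible $k$. Here $(\widetilde P,\Delta)$ is klt. The class $L^{ss}$ is nef, and is given by the canonical extension of $\det\cH_U$ after unipotent reduction. It suffices to prove that $\Lambda$ is big.

For $n$ large, $H^0(T_S)=H^1(T_S(-\beta))=0$, and so $H^0(T_S|_C)=0$ for $C\in U$. Thus the Kodaira--Spencer map of $\cC_U$ is injective. By the Torelli theorem the period map is generically finite, so $L^{ss}$ is big. Consequently $\Lambda\sim_\bQ K_{\widetilde P}+\Delta'$ for a klt pair with $\Delta'$ big.

Suppose $\Lambda$ is not big. By \cite[Theorem 1.2 and Corollary 1.3.3]{BCHM10} and the base-point-free theorem, this pair has either a Mori fiber space or a good minimal model. In both cases there are a birational contraction $\widetilde P\dashrightarrow P_1$ and a fibration of $P_1$ with positive-dimensional fibers, on which the transform of $-\Lambda$ is nef. Outside a subset of codimension two, $P_1$ is an open subset of $\widetilde P$. A general complete intersection curve $B_0$ in a general fiber thus lies in $\widetilde P$, and
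$$\Lambda\cdot B_0\le0.$$

Choose a divisor in $\widetilde P$ that contains the support of $\Lambda$, and outside which $\widetilde P$ embeds in $U$ and $s$ is invertible. The curve $B_0$ meets this divisor transversally at general points $x$ of its components. For each $x$, choose $E$ attaining the minimum in the definition of $\Lambda$, and let $m_x$ be its multiplicity. Take a finite cover $B\to B_0$ with ramification index $m_x$ at every point over $x$, allowing further ramification elsewhere. Summing Proposition \ref{local} over these points gives
$$d(\gamma)\le\deg(B/B_0)\,\Lambda\cdot B_0\le0.$$
This contradicts \eqref{positive}.\qed

\section{Birational maps}\label{sec:tor}

Let $\phi:M^+_{\beta,\chi}\dashrightarrow M^+_{\beta',\chi'}$ be birational. Suppose it preserves the support fibrations. Then it identifies $\bC(|\beta'|)$ with $\bK$. It also gives an isomorphism of torsors
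$$\Pic^e_{C_\bK}\cong\Pic^{e'}_{C'_\bK},$$
compatible with an isomorphism $J\cong J'$ of abelian varieties over $\bK$. Let $\theta'$ be the principal polarization on $J$ coming from $C'_\bK$.

\subsection{Regular surfaces}

\begin{lem}\label{forms}
In case (2) of Theorem \ref{thmC}, $\phi$ preserves the support fibrations.
\end{lem}
\begin{proof}
Let $0\ne\xi\in H^0(K_S)$. We use Mumford's induced two-form \cite{Mum68}. After twisting, assume $e\ge2g-1$. The form $\sum_i\mathrm{pr}_i^*\xi$ on the $e$-fold fiber product of $\cC$ descends to the relative symmetric product. It then descends along the Abel map to a holomorphic form $\sigma_\xi$ on any smooth projective model of $M^+_{\beta,\chi}$.

The fibers of $h$ are isotropic for $\sigma_\xi$. At a general curve $C=\{F=0\}$, take a vertical vector $v\in H^1(\cO_C)$ and a vector lying over $G\in H^0(\beta)/\bC F$. Computing at each of the $e$ points shows that their pairing is
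$$\pm\langle v,\Res(\xi G/F)\rangle.$$
The map $G\mapsto\Res(\xi G/F)$ is injective. So $\sigma_\xi$ has rank $2N$, and its kernel is vertical and translation invariant. Since the total dimension is $N+g$, an isotropic subspace has dimension at most $g$, and contains the kernel if equality holds.

The kernel is nonzero. Indeed, $S$ is not a K3 surface, so $\xi$ vanishes at some point of $C$. All the above residues vanish there, whereas $|K_C|$ has no base points.

The fibers of $h'$ are also isotropic for $\phi_*\sigma_\xi$. The restriction of this form is a monodromy invariant class of type $(2,0)$, and the invariant classes are the multiples of the polarization. Hence $g'\le g$. Using a two-form on $S'$ gives $g\le g'$. So $g=g'$, and the kernel of $\sigma_\xi$ is tangent to the fibers of $h'\phi$.

A very general fiber of $h$ is a simple abelian variety by \eqref{End}. The leaves of the kernel are therefore Zariski dense in it. So $h'\phi$ contracts this fiber, and the two fibrations agree.
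\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The map $\phi$ preserves the fibrations, by Theorem \ref{thmA} in case (1) and by Lemma \ref{forms} in case (2). As $\End(J)=\bZ$, we have $\theta'=\theta$. By the Torelli theorem over $\bK$ \cite{Ser01}, the isomorphism $J\cong J'$ is, up to sign, induced by an isomorphism $C_\bK\cong C'_\bK$. By Lemma \ref{recover}, the latter comes from an isomorphism $u:S\to S'$.

After composing with $u^*$, and with duality if necessary, $\phi$ becomes translation by a $\bK$-point of the Picard scheme. By Lemma \ref{franch}, this is the tensor product with a unique line bundle on $S$. Thus $\phi$ is standard. The last assertion follows because the linear algebraic group $\mathrm{Aut}(S,\beta)$ is finite when $S$ is not ruled.
\end{proof}

\begin{rem}
K3 surfaces must be excluded. For them $M^+_{\beta,1}$ is birational to $S^{[g]}$, and an automorphism of $S$ that moves $\beta$ acts on $S^{[g]}$ without preserving the support fibration.
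\end{rem}

\subsection{Irregular surfaces}
If $S$ is irregular, $J$ may have several principal polarizations. We show that the ones coming from curves are all isomorphic.

\begin{pro}\label{polar}
Let $H$ be very ample and $\beta=nH$, with $n$ sufficiently large. If $(J,\theta')$ is the Jacobian of a curve over $\bK$, then $(J,\theta')\cong(J,\theta)$ over $\bK$.
\end{pro}
\begin{proof}
By \eqref{End}, $A$ and $\iota\Pic^0(S)$ are complementary for both polarizations. Hence $\theta|_A$ and $\theta'|_A$ both have kernel $A\cap\iota\Pic^0(S)$ \cite[\S12.1]{BL04}. They are proportional, so they are equal. It follows that
$$\theta'=\theta+a^*\nu\quad\text{for some }\nu\in\mathrm{NS}(\Alb S).$$

Degenerate $C$ to a nodal union $C_1\cup\dots\cup C_n$ of general members of $|H|$. The abelian part of the limit of $(J,\theta')$ is $\prod J(C_i)$, with polarization $\sum\theta_i+(\sum a_i)^*\nu$. By stable reduction, it is a product of Jacobians. This is a closed condition \cite{Hoy63}, so we may specialize all the $C_i$ to one very general curve $C_1$. Let $g_1$ be its genus and $J_1$ its Jacobian. We obtain a product of Jacobians $(J_1^n,\theta')$ on which the alternating group $\mathfrak A_n$ acts.

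This group permutes the indecomposable factors, of which there are at most $ng_1<\binom n2$. For large $n$, each orbit is therefore a point or the standard set with $n$ elements \cite[Theorem 5.2A]{DM96}. By Hurwitz's bound, each factor has at most $168ng_1$ polarized automorphisms. Its stabilizer is a simple group of larger order, so it acts trivially on the factor. Thus
$$(J_1^n,\theta')=W^n\times W_0$$
as principally polarized abelian varieties. Here $\mathfrak A_n$ permutes the copies of $W$ and acts trivially on $W_0$.

Let $R\subset\bZ^n$ be the lattice of vectors with sum zero. The nontrivial isotypic part of $J_1^n$ is $J_1\otimes R=W\otimes R$. So $\dim W=g_1$ and $W_0=0$. Since $\End_{\mathfrak A_n}(R)=\bZ$, this identification comes from an isomorphism $w:J_1\to W$. It respects the polarizations, because $\sum a_i$ vanishes on $J_1\otimes R$.

Now $w^n$ is an equivariant automorphism of $J_1^n$. It is the identity on $J_1\otimes R$, and it pulls $\theta'$ back to $\sum\theta_i$. So it has the form
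$$(x_i)\longmapsto\bigl(x_i+y(x_1+\dots+x_n)\bigr),\qquad y\in\End(J_1).$$
Restricting to the diagonal gives
\begin{equation}\label{diag}
(1+ny)^*(\theta_1+n\,a_1^*\nu)=\theta_1.
\end{equation}
If $A_1=\ker a_1$ is nonzero, then $y$ acts on it by an integer $j$, and $(1+nj)^2=1$. Thus $j=0$. By \eqref{End} for $C_1$, we can write $y=\iota_1y_0a_1$ with $y_0:\Alb(S)\to\Pic^0(S)$. This also holds if $A_1=0$.

Finally, set $\psi=1+\iota y_0a\in\End(J)$. It is the identity on $A$. On $\Pic^0(S)$ it agrees with $1+ny$, because $a\iota=n\,a_1\iota_1$. Also $\iota^*\theta=n\,\iota_1^*\theta_1$. So \eqref{diag} gives $\psi^*\theta'=\theta$ on $\Pic^0(S)$, and hence on $J$. Both polarizations are principal, so $\psi$ is an automorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Standard maps show that the conditions are sufficient. Conversely, a birational map $\phi$ preserves the fibrations by Theorem \ref{thmA}. Proposition \ref{polar} and the Torelli theorem give $C_\bK\cong C'_\bK$. By Lemma \ref{recover}, we may assume that $(S,\beta)=(S',\beta')$ and that $\phi$ covers the identity of $P$.

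Let $\psi$ now be the automorphism of $J$ induced by $\phi$, so that $[\Pic^{e'}]=\psi_*[\Pic^e]$ in $H^1(\bK,J)$. It acts on $A$ by a sign $\varepsilon$, so $\psi-\varepsilon$ factors through $a$. The map $C_\bK\to S\to\Alb(S)$ shows that $a_*[\Pic^1]=0$. Therefore $[\Pic^{e'}]=\varepsilon[\Pic^e]$, and $\Pic^{e'-\varepsilon e}$ has a $\bK$-point. Lemma \ref{franch} gives $e'-\varepsilon e\in\beta\cdot\Pic(S)$. Since $2g-2=\beta\cdot(\beta+K_S)$, the same holds for $\chi'-\varepsilon\chi$.
\end{proof}

\subsection{A remaining question}
The assumption that $S$ is of general type is essential to our proof of Proposition \ref{main}, which uses $K_0^2>0$. Lemma \ref{forms} needs a two-form instead. Neither argument answers the following.

\begin{question}
Does Theorem \ref{thmB} hold for Dolgachev surfaces?
\end{question}

\end{document}
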